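\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\Poi}{\mathrm{Poi}}
\title{Selective Call Out without the $1-1/e$ Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An ad exchange may ask each ad network to bid on only a fixed fraction of
its impressions, and must decide online whom to ask. Chakraborty,
Even-Dar, Guha, Mansour and Muthukrishnan gave a policy that obtains
$1-1/e-\eps$ of the optimal total value. We obtain $1-\eps$, for any
number of slots and any bid distributions. The number of impressions we
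need is optimal up to a constant factor. The running time is
$2^{\tilde O(1/\sqrt\eps)}$ times a fixed polynomial. A fully polynomial
scheme would imply $\mathrm{NP}=\mathrm{RP}$, and a factor
$2^{o(1/\sqrt\eps)}$ would give a randomized subexponential algorithm for
3SAT. Our guarantee also holds for the revenue of the generalized second
price auction with reserve, without any hazard rate assumption, and, with
a larger running time, for posted prices.
\end{abstract}

\section{Introduction}

When a viewer loads a web page, an ad exchange has a moment in which to
collect bids from ad networks and auction the ad slots on that page. Most
networks can process only a small part of the exchange's traffic. For each
impression the exchange therefore \emph{calls out} to a subset of the
networks. It chooses this subset knowing the distributions of their bids,
but not the bids themselves or the impressions still to come.

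Chakraborty et al.~\cite{CEGMM} introduced this problem. Suppose that there
are $n$ networks, bids are at most $L$, and the best policy earns total
value at least $\delta$ per impression. Their main theorem gives a
$(1-1/e-\eps)$-approximate policy from a sample of
$\tilde O(n^2L/(\delta\eps))$ impressions. The factor $1-1/e$ is the gap of
their linear program, which requires only that each slot be filled at most
once in expectation. If $n$ networks each bid $1$ with probability $1/n$
for one slot, that program has value $1$, while the expected highest bid
tends to $1-1/e$.

We show that the factor can be removed, and we determine what it costs, in
impressions and in time, to come within $1-\eps$ of the optimum.

\subsection{Selective Call Out: The Model}

We use the time average model of \cite{CEGMM}. A known number $m$ of
impressions arrive one at a time, drawn independently from an unknown
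distribution $\mathcal D$ on a finite set. There are $M$ slots with
discounts $1\ge\varrho_1\ge\dots\ge\varrho_M\ge0$, and $\varrho_\ell=0$ for
$\ell>M$. On impression $j$, network $i$ bids $V_{ij}$. Given the
impressions, all bids are independent. They take values in a finite set
$U_B\subseteq[0,L]$. When $j$ arrives, the exchange is given the
distributions of the $V_{ij}$ and chooses an \emph{action} $a$. This is a
set of networks to call, together with prices if the objective has any. We
write $i\in a$ if $i$ is called, and $f_j(a)$ for the expected objective.

\smallskip\noindent{\bf (i) Objective Functions.}
Let $V_{(1)}\ge V_{(2)}\ge\cdots$ be the bids received, padded with zeros.
\begin{itemize}
\item \emph{Total value} is $\sum_\ell\varrho_\ell V_{(\ell)}$.
\item In \emph{GSP-Reserve} the action includes a reserve $r$, and the
revenue is
$\sum_{\ell:V_{(\ell)}\ge r}\varrho_\ell\max\{r,V_{(\ell+1)}\}$.
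\item With \emph{posted prices} the action includes a price $\pi_i$ for
each called network. Those with $V_{ij}\ge\pi_i$ receive slots in
decreasing order of price, and $i$ pays $\varrho_\ell\pi_i$ for slot $\ell$.
\end{itemize}
Raising a reserve or a price to the next positive value in $U_B$ loses
nothing, so finitely many actions suffice.

\smallskip\noindent{\bf (ii) Call Out Constraints.}
Network $i$ may be called at most $\rho_im$ times in every run, where
$0<\rho_i\le1$.

\smallskip\noindent{\bf (iii) Comparison Class.}
A policy is \emph{admissible} if it obeys these constraints and acts
without seeing the current bids. It may know $\mathcal D$. Its performance
is its expected objective per impression. A policy is
\emph{$\alpha$-approximate} if its performance is at least $\alpha$ times
that of every admissible policy.

For a distribution $q$ on impressions, consider the linear program
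\[
LP(q)=\max\bigl\{\E f_j(a):\ (j,a)\text{ a random pair},\ j\sim q,\
\Pr[i\in a]\le\rho_i\text{ for all }i\bigr\}.
\]
Put $\opt=LP(\mathcal D)$, which we assume is positive. The impression and
action of an admissible policy at a uniformly random step are feasible for
$LP(\mathcal D)$. So no admissible policy has performance above $\opt$.

\subsection{Our Results, Roadmap and Other Related Work}

The relevant parameter is
\[
\kappa=\min\Bigl\{\frac1{\min_i\rho_i},\ \frac{nL}{\opt}\Bigr\}
\le\frac{nL}{\delta}.
\]
Below, $\poly$ is a polynomial of fixed degree in $m$, $1/\eps$ and the bit
length of the data, and $\tilde O$ hides powers of $\log(1/\eps)$.

\begin{theorem}\label{main}
For every $\eps>0$ there is an admissible policy, which does not know
$\mathcal D$, whose expected total value per impression is at least
\[
\bigl(1-\eps-14\sqrt{\kappa/m}\bigr)\,\opt .
\]
It runs in time $2^{\tilde O(1/\sqrt\eps)}\poly$.
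\end{theorem}

The bound includes the cost of learning. Thus $O(nL/\delta)$ impressions
suffice to exceed $1-1/e$, and $O(\kappa/\eps^2)$ suffice to reach
$1-\eps$. In particular it is enough that each network accepts a
sufficiently large multiple of $1/\eps^2$ calls in all, whatever $n$, $L$
and $\delta$ are.

\begin{theorem}\label{revenue}
The guarantee of Theorem~\ref{main} holds for GSP-Reserve in time
$2^{\tilde O(1/\sqrt\eps)}\poly$, and for posted prices in time
$(n|U_B|)^{O(\eps^{-5})}\poly$.
\end{theorem}

For these two objectives \cite{CEGMM} obtained, respectively, a constant
factor under the monotone hazard rate assumption, and $1-1/e-\eps$. The
next two theorems limit how far Theorem~\ref{main} can be improved. Both
concern total value with a single slot.

\begin{theorem}\label{samples}
There are constants $c,B_0>0$ with the following property. Let all
$\rho_i$ equal $\rho\le1/(4n)$, and let $\rho m\ge B_0$ be an integer. For
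every admissible policy that does not know $\mathcal D$, there is an
instance with $1/\rho\le nL/\opt\le2/\rho$ on which the policy is not
$(1-c\sqrt{\kappa/m})$-approximate.
\end{theorem}

\begin{theorem}\label{time}
Suppose that, whenever $\mathcal D$ is given explicitly and
$m\ge(28/\eps)^2\kappa$, a $(1-\eps)$-approximate admissible policy can be
run in time $\tau(\eps)\poly$. Then, for all $2\le k\le r$, 3SAT with $r$
clauses can be decided with one-sided error in time
$\tau(\eps)\,2^{O(r/k)}r^{O(1)}$, where $\eps=\Theta(k^{-8}r^{-2})$.
\end{theorem}

Taking $k=r$ shows that $\tau(\eps)=\eps^{-O(1)}$ implies
$\mathrm{NP}=\mathrm{RP}$. Taking $k$ to be a large constant shows that
$\tau(\eps)=2^{o(1/\sqrt\eps)}$ solves 3SAT in time $O(2^{cr})$ for every
$c>0$. That would contradict the randomized Exponential Time Hypothesis
\cite{IPZ}.

\smallskip\noindent{\bf Roadmap:}
Section~\ref{prelim} reduces the online problem to a single impression on
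which calls have prices. Section~\ref{value} solves that problem for total
value and contains the main argument. Sections~\ref{gsp} and~\ref{posted}
treat revenue. Section~\ref{lower} proves the lower bounds.

\smallskip\noindent{\bf Other Related Work:}
Devanur et al.~\cite{DJSW} and Kesselheim et al.~\cite{KRTV} gave
near-optimal algorithms for general online packing programs. Applied to the
relaxation of \cite{CEGMM}, such algorithms inherit its factor $1-1/e$. Our
online rule and its backward analysis come from \cite{KRTV}. For general
packing programs with capacities $B$ the optimal loss is
$\Theta(\sqrt{(\log n)/B})$. We avoid the logarithm by dropping exhausted
networks individually.

The closest offline problem asks for a prescribed number of bidders that
maximize the total value of one auction. For one slot, Chen et
al.~\cite{Chen} gave an approximation scheme by dynamic programming over
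additive signatures. Mehta et al.~\cite{MNPR} and Segev and
Singla~\cite{SS} gave schemes whose polynomial has fixed degree, with at
least doubly exponential dependence on $1/\eps$ (see the comparison in
\cite{GXZ}). For general discounts, Gravin, Xu and Zhou~\cite{GXZ} obtained
time $n^{\eps^{-O(1)}}$ through a concave Poisson relaxation.
Liu~\cite{Liu} treats equal discounts under a fixed number of packing
constraints, by enumerating heavy items and solving a linear program for
the rest. We use signatures, the heavy/light split and Poisson
approximation as these papers do, together with the moment matching theorem
of Daskalakis and Papadimitriou~\cite{DP}. The exponent $1/\sqrt\eps$ comes
from an additional step, a linearization with second order error
(Lemma~\ref{linear}). It also improves the time for selecting a prescribed
number of bidders to $2^{\tilde O(1/\sqrt\eps)}\poly$
(Corollary~\ref{cardinality}).

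Bei et al.~\cite{BGLT} gave constant factor algorithms for selecting
bidders in a single-item second price auction with reserve. Without a
reserve, that problem is hard to approximate within any constant, under
standard hypotheses \cite{MNPR}.

\section{Preliminaries}\label{prelim}

\noindent{\bf A Common Form for the Objectives:}
Let $g(z)=\sum_{\ell\le z}\varrho_\ell$ for integers $z\ge0$, interpolated
linearly. This function is concave and nondecreasing, with $g(0)=0$. Let
$g^-(z)=g(\max\{z-1,0\})$. The \emph{effective bid} of a called network is
$V_{ij}$ for total value, $V_{ij}\mathbf 1[V_{ij}\ge r]$ for GSP-Reserve,
and $\pi_i\mathbf 1[V_{ij}\ge\pi_i]$ for posted prices. If $N(v)$ is the
number of effective bids that are at least $v$, then
\begin{equation}\label{layers}
f_j(a)=\int_0^L\E\,h_v(N(v))\,dv ,
\end{equation}
where $h_v=g^-$ for GSP-Reserve and $v>r$, and $h_v=g$ in all other cases.

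\begin{lemma}\label{shares}
There are shares $\beta_i(j,a)\in[0,L]$, zero for $i\notin a$ and summing
to $f_j(a)$, such that removing any set $D$ of networks from $a$ lowers
$f_j(a)$ by at most $2\sum_{i\in D}\beta_i(j,a)$.
\end{lemma}
\begin{proof}
In \eqref{layers}, divide $h_v(N(v))$ equally among the $N(v)$ networks
counted. Each receives at most $1$. Take expectations and integrate to
define $\beta_i$. It remains to check that $h(N-d)\ge(1-2d/N)h(N)$ for
$1\le d\le N$ and $h\in\{g,g^-\}$. Concavity gives the factor $1-d/N$ for
$g$, and $1-d/(N-1)$ for $g^-$ when $N\ge2$. Finally $g^-(1)=0$.
\end{proof}

Let $(j,a)$ be feasible for $LP(\mathcal D)$ and put
$\bar\beta_i=\E\beta_i(j,a)$. Since $\bar\beta_i\le L\rho_i$,
\begin{equation}\label{kappa}
\sum_i\bar\beta_i\le\opt\qquad\text{and}\qquad
\sum_i\bar\beta_i/\rho_i\le\kappa\,\opt .
\end{equation}

\noindent{\bf Decoupling:}
For prices $\lambda_i\ge0$ write $\lambda(a)=\sum_{i\in a}\lambda_i$.

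\begin{definition}
An \emph{$\eps$-oracle} is a deterministic algorithm that, given $j$ and
$\lambda$, returns an action $a$ with
$f_j(a)-\lambda(a)\ge(1-\eps)f_j(a^*)-\lambda(a^*)$ for every action $a^*$.
\end{definition}

\begin{theorem}\label{meta}
For each of the three objectives, there is an admissible policy with
performance at least $(1-2\eps-14\sqrt{\kappa/m})\opt$ that does not know
$\mathcal D$ and uses $\poly$ time and $\poly$ calls to an $\eps$-oracle.
\end{theorem}

We need two lemmas. The first is the standard use of approximate separation
in the ellipsoid method \cite{GLS,FGMS}.

\begin{lemma}\label{solve}
For an explicit $q$, a solution of $LP(q)$ of value at least
$(1-2\eps)LP(q)$ can be found deterministically with $\poly$ time and
oracle calls.
\end{lemma}
\begin{proof}
The dual minimizes $\sum_jq_jy_j+\sum_i\rho_i\lambda_i$ subject to
$\lambda\ge0$ and $y_j+\lambda(a)\ge f_j(a)$. Add the constraint that the
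objective is at most $\Gamma$ and run the ellipsoid method, testing for each
$j$ only the action returned by the oracle. A point that passes all tests
becomes dual feasible after division by $1-\eps$. So if
$\Gamma<(1-\eps)LP(q)$, the run ends with polynomially many constraints that
are jointly infeasible. By duality, the primal restricted to the
corresponding actions and the empty action has value above $\Gamma$.

A nonzero $LP(q)$ lies between $2^{-\poly}$ and $2^{\poly}$. Try all powers
of $1+\eps$ in such a range as $\Gamma$, and solve the primal on all the
actions found.
\end{proof}

Let $j_1,j_2,\dots$ be the impressions, and let $\hat q_t$ be the empirical
distribution of the first $t$.

\begin{lemma}\label{empirical}
$\E\,LP(\hat q_t)\ge(1-4\sqrt{\kappa/t})\,\opt$.
\end{lemma}
\begin{proof}
Give each of the $t$ impressions an independent action according to an
optimal solution of $LP(\mathcal D)$. Suppose that $X_i$ of these actions
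contain $i$, and put $b_i=\rho_it$. Remove $i$ from each of them with
probability $(1-b_i/X_i)_+$. This gives a feasible solution of
$LP(\hat q_t)$.

Condition on one impression and its action, and suppose that the action
contains $i$. Then $X_i-1$ is binomial with mean at most $b_i$, so
$\E(X_i-b_i)_+\le1+\sqrt{b_i}$. Hence $i$ is removed with probability at
most $\min\{1,(1+\sqrt{b_i})/b_i\}\le2/\sqrt{b_i}$. By Lemma~\ref{shares},
the expected loss is at most $4\sum_i\bar\beta_i/\sqrt{\rho_it}$. By
Cauchy--Schwarz and \eqref{kappa}, this is at most
$4\sqrt{\kappa/t}\,\opt$.
\end{proof}

\noindent{\bf The Call Out Algorithm:}
At step $t$, solve $LP(\hat q_t)$ by Lemma~\ref{solve}. The solution
depends on $\hat q_t$ only, and not on the order of arrival. Draw a
\emph{tentative} action $a_t$ from this solution conditioned on $j=j_t$.
Let $C_{it}$ count the earlier tentative actions that contain $i$. Network
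$i$ is \emph{blocked} if $C_{it}+1>\rho_im$. Play $a_t$ with the blocked
networks removed.

\begin{proof}[Proof of Theorem~\ref{meta}]
Blocking makes the policy admissible. Let $\mathcal G_t$ consist of
$\hat q_t$ and all pairs $(j_{t'},a_{t'})$ with $t'>t$. Given
$\mathcal G_t$, the first $t$ impressions are in uniformly random order. So
$(j_t,a_t)$ has the law of the computed solution of $LP(\hat q_t)$. In
particular $\Pr[i\in a_t\mid\mathcal G_t]\le\rho_i$, and unconditionally
$(j_t,a_t)$ is feasible for $LP(\mathcal D)$. Lemmas~\ref{solve}
and~\ref{empirical} give
\[
\sum_{t=1}^m\E f_{j_t}(a_t)\ge\bigl((1-2\eps)m-8\sqrt{\kappa m}\bigr)\opt .
\]

It remains to bound the loss from blocking. Note that $\mathcal G_{t-1}$
determines $\mathcal G_t$ and $(j_t,a_t)$. Reveal the steps
$t-1,t-2,\dots,1$ in this order. This shows that, given $\mathcal G_{t-1}$,
the variable $C_{it}$ is stochastically dominated by a binomial with
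parameters $t-1$ and $\rho_i$. Put $x=(m-t+1)/m$. By Chebyshev's
inequality, $i$ is blocked with conditional probability at most
$4/(x^2\rho_im)$; if $x\rho_im<2$, this bound exceeds $1$. By
Lemma~\ref{shares} and \eqref{kappa}, the expected loss at step $t$ is at
most $\opt\cdot\min\{1,8\kappa/(x^2m)\}$. The total loss is therefore at
most
\[
m\,\opt\int_0^\infty\min\Bigl\{1,\frac{8\kappa}{x^2m}\Bigr\}dx
\le6\sqrt{\kappa m}\,\opt .\qedhere
\]
\end{proof}

\noindent{\bf Facts about Counts:}
In constructing oracles we may rescale the objective and the prices, so
from now on $\varrho_1=1$. Then $g(y)=y$ on $[0,1]$. The letter $h$ denotes
$g$ or $g^-$, and $\Delta h(z)=h(z+1)-h(z)\in[0,1]$. A \emph{count} is a
finite sum of independent Bernoulli and Poisson variables.

\begin{lemma}\label{counts}
Let $Z$ be a count with mean $\mu$.
\begin{enumerate}
\item[(a)] $\E h(Z)\le g(\mu)$. If $\mu\ge1$, then
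$\E h(Z)\ge(1-2/\sqrt\mu)g(\mu)$.
\item[(b)] $h(1)(\mu-\mu^2/2)\le\E h(Z)\le h(1)\mu+\mu^2/2$.
\item[(c)] $\E g(Z)\ge g(\mu)/17$.
\item[(d)] Replacing a summand $\Ber(p)$ by $\Poi(p)$ changes $\E h(Z)$ by
at most $p^2$, and does not increase $\E g(Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The upper bound follows from $h\le g$ and Jensen's inequality.
Concavity of $g$ gives $h(z)\ge g(\mu)(1-(|z-\mu|+1)/\mu)$, and
$\E|Z-\mu|\le\sqrt\mu$.

(b) Use $\Pr[Z\ge1]\ge1-e^{-\mu}$ for the lower bound. For the upper bound
use $h(z)\le h(1)z+\binom z2$ and $\E\binom Z2\le\mu^2/2$.

(c) For $\mu\ge16$ use (a). Otherwise
$\E g(Z)\ge1-e^{-\mu}\ge\mu/(1+\mu)\ge g(\mu)/17$.

(d) The monotone coupling of the two variables has expected distance
$2(p-1+e^{-p})\le p^2$. For an integer $y\ge0$, Jensen's inequality gives
$\E g(y+\Poi(p))\le g(y+p)=\E g(y+\Ber(p))$.
\end{proof}

\begin{lemma}[{\cite[Theorem 3]{DP}}]\label{moments}
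Let $p,p'\in[0,1/2]^N$ and $1\le R\le N$. If
$\sum_ip_i^d=\sum_i(p_i')^d$ for $d=1,\dots,R$, then the counts
$\sum_i\Ber(p_i)$ and $\sum_i\Ber(p_i')$ are within total variation
distance $13(R+1)^{1/4}2^{-(R+1)/2}$.
\end{lemma}

\section{The Total Value Problem}\label{value}

We construct the oracle for Theorem~\ref{main}, in a form that will also
serve for GSP-Reserve. Assume that $1/\eps$ is a sufficiently large
integer. All implied constants are absolute.

\smallskip\noindent{\bf The Discretized Problem:}
Consider \emph{levels} $s=1,\dots,T$ with values $v_s=v_1(1+\eps)^{s-1}$
and weights $w_s=v_s-v_{s-1}$, where $v_0=0$. Each level has a function
$h_s\in\{g,g^-\}$. Let $p_i(s)=\Pr[V_{ij}\ge v_s]$, which is nonincreasing
in $s$. For a set $S$ of networks put
\[
F(S)=\sum_sw_s\,\E h_s\Bigl(\sum_{i\in S}\Ber(p_i(s))\Bigr),\qquad
W(S)=\sum_sw_s\,g\Bigl(\sum_{i\in S}p_i(s)\Bigr).
\]

\begin{lemma}\label{core}
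If $T\le\poly$, then in time $2^{O(\eps^{-1/2}\log^4(1/\eps))}\poly$ we can
deterministically find a set $S$ such that, for every set $S^*$,
\[
F(S)-\lambda(S)\ge F(S^*)-\lambda(S^*)-O(\eps)W(S^*).
\]
\end{lemma}

At a level that very many bids reach, the count is concentrated. At a level
that bids rarely reach, the objective is almost linear. We cut the levels
in between into $\tilde O(1/\sqrt\eps)$ blocks, on each of which both the
mean count and the marginal value of a bid vary by about $\sqrt\eps$ in
relative terms. We guess the law of the count only at the ends of the
blocks. Inside a block the objective is then linear, up to the
\emph{product} of the two variations, which is about $\eps$.

\smallskip\noindent{\bf Linearization:}
Different networks have different marginal values, but one monotone
potential controls them all. Let $u(z)=\varrho_z$ for integers $z\ge1$ and
$u(z)=2$ for $z\le0$. Put
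\[
\Psi(z)=u(z-1)+u(z)+u(z+1).
\]
Both $u$ and $\Psi$ are nonincreasing, and $0\le\Psi\le6$.

\begin{lemma}\label{linear}
Let $(p^0,\nu^0)\le(p,\nu)\le(p^1,\nu^1)$ coordinatewise. Let $Z^0,Z,Z^1$
be the corresponding counts, of the form $\sum_i\Ber(p_i)+\Poi(\nu)$, and
let $Z^0_{-i}$ be $Z^0$ without its $i$th Bernoulli summand. Then $\E h(Z)$
differs from
\[
\E h(Z^0)+(\nu-\nu^0)\,\E\Delta h(Z^0)
+\sum_i(p_i-p^0_i)\,\E\Delta h(Z^0_{-i})
\]
by at most $(\E Z^1-\E Z^0)\bigl(\E\Psi(Z^0)-\E\Psi(Z^1)\bigr)$.
\end{lemma}
\begin{proof}
Put $d=1$ if $h=g$ and $d=0$ if $h=g^-$. For integers $0\le z\le z'$,
\[
|\Delta h(z)-\Delta h(z')|\le u(z+d)-u(z'+d).
\]
This is an equality unless $h=g^-$ and $z=0<z'$, when it reads
$\varrho_{z'}\le2-\varrho_{z'}$.

Let $Z'$ be the count at a point of the segment from $(p^0,\nu^0)$ to
$(p,\nu)$. At that point the partial derivative of the expectation is
$\E\Delta h(Z'_{-i})$ in $p_i$ and $\E\Delta h(Z')$ in $\nu$. Couple
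$Z^0,Z',Z^1$ monotonically, summand by summand, and let $X\in\{0,1\}$ be
the $i$th summand of $Z^0$. Then $Z^0_{-i}=Z^0-X\le Z'_{-i}\le Z^1-X$.
Since $d-X\in\{-1,0,1\}$,
\[
|\Delta h(Z^0_{-i})-\Delta h(Z'_{-i})|\le u(Z^0+d-X)-u(Z^1+d-X)
\le\Psi(Z^0)-\Psi(Z^1).
\]
The same argument with $X=0$ applies to the derivative in $\nu$. So every
partial derivative stays within $\E\Psi(Z^0)-\E\Psi(Z^1)$ of its initial
value. The segment has $\ell_1$ length at most $\E Z^1-\E Z^0$, and we
integrate along it.
\end{proof}

\begin{lemma}\label{potential}
A count $Z$ with mean $\mu>0$ satisfies $\E\Psi(Z)\le24\,g(\mu)/\mu$.
\end{lemma}
\begin{proof}
For $z\ge2$ we have $u(z-1)\le g(z-1)/(z-1)\le3g(z+1)/(z+1)$. For
$z\in\{0,1\}$ we have $g(z+1)/(z+1)\ge1/2$. Hence, using concavity,
\[
\Psi(z)\le3u(z-1)\le12\,\frac{g(z+1)}{z+1}
\le12\,\frac{g(\mu)}\mu\Bigl(1+\frac\mu{z+1}\Bigr).
\]
Finally
$\E\frac1{Z+1}=\int_0^1\E y^Z\,dy\le\int_0^1e^{-\mu(1-y)}dy\le1/\mu$.
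\end{proof}

\noindent{\bf Classifying Networks and Levels:}
Fix $S^*$ and write $\mu^*(s)=\sum_{i\in S^*}p_i(s)$ and $W^*=W(S^*)$. The
definitions below depend on $S^*$; the algorithm will enumerate the data it
needs. Set
\[
k=\eps^{-5},\qquad K=\eps^{-6},\qquad\theta=\eps^8 .
\]
Let $s_0$ be the first level with $\mu^*(s_0)\le\eps^{-2}$. If there is
none, take $s_0=T+1$ and $p_i(s_0)=0$. Network $i$ is \emph{heavy} if
$p_i(s_0)>\eps^3$, and \emph{light} otherwise. The set $P^*$ of heavy
networks in $S^*$ has size at most $k$.

A level is \emph{dense} if $\mu^*(s)>K$ and \emph{sparse} if
$\mu^*(s)<\eps$. If other levels exist, let $\bar v$ be the largest of
their values. Those of them with $v_s\ge\eps^8\bar v$ form the
\emph{window}, and the rest are \emph{discarded}. The window is an interval
of $O(\eps^{-1}\log(1/\eps))$ levels. Since $W^*\ge\eps\bar v$, the
discarded levels contribute at most $K\eps^8\bar v\le\eps W^*$ to $F(S^*)$.

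A \emph{candidate} $(P,x)$ calls a set $P$ of at most $k$ heavy networks,
and calls each light network $i$ independently with probability $x_i$. Let
$F(P,x)$ be the expected value of $F$ on the called set. The number $N(s)$
of bids reaching level $s$ is a count; let $\mu(s)$ be its mean. Round
$p_i(s)$ down to a multiple $\hat p_i(s)$ of $\theta$, and put
\[
\nu(s)=\sum_{i\text{ light}}x_ip_i(s),\qquad
Z(s)=\sum_{i\in P}\Ber(\hat p_i(s))+\Poi(\nu(s)).
\]
Then $0\le\mu(s)-\E Z(s)\le k\theta=\eps^3$. The set $S^*$ is itself a
candidate $(P^*,x^*)$, whose quantities we mark with a star.

\smallskip\noindent{\bf Blocks:}
On the window let $\psi(s)=\E\Psi(Z^*(s))+1/K$. This is nondecreasing with
values in $[1/K,7]$, while $\mu^*$ is nonincreasing with values in
$[\eps,K]$. So the window splits into $O(\eps^{-1/2}\log(1/\eps))$
intervals, the \emph{blocks}, on each of which $\psi$ and $\mu^*$ vary by a
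factor of at most $1+\sqrt\eps$. On the window $\E Z^*(s)\ge\mu^*(s)/2$ and
$g(\mu^*(s))/\mu^*(s)\ge1/K$, so Lemma~\ref{potential} gives
\begin{equation}\label{psi}
\mu^*(s)\,\psi(s)=O\bigl(g(\mu^*(s))\bigr).
\end{equation}
The \emph{checkpoints} are the two ends of each block and the first sparse
level, if there is one.

\smallskip\noindent{\bf Signatures:}
Take a multiset of at most $k$ multiples of $\theta$ in $[0,1]$, and split
it into the elements at most $1/2$ and the others. Its \emph{signature}
lists the power sums of orders $0,\dots,R$ of each part. Signatures add
under union of multisets.

For a suitable $R=O(\log(1/\eps))$, multisets with equal signatures give
Bernoulli sums within total variation distance $\theta$. To see this, apply
Lemma~\ref{moments} to each part, replacing $p$ by $1-p$ in the second.
(A part with fewer than $R$ elements is determined by its power sums.)

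There are at most $(k\theta^{-R}+1)^{2R+2}=2^{O(\log^3(1/\eps))}$
signatures. We tabulate them, with one representative multiset each, by
adding one element at a time. Let $Y(\sigma)$ be the Bernoulli sum of the
representative of $\sigma$. Put $Y(\sigma)=0$ if $\sigma$ is not a
signature.

\smallskip\noindent{\bf The Guess:}
We guess $s_0$, the size of $P^*$, the classes of the levels, and the
blocks. For each checkpoint $c$ we also guess the signature $\sigma_c$ of
$(\hat p_i(c))_{i\in P^*}$, and the value $\nu_c$ of $\nu^*(c)$ rounded
down to a multiple of $\theta$. The four classes are consecutive intervals,
the window is short, and $\nu_c\le K$. So the number of guesses is
$(T+1)^4\,2^{O(\eps^{-1/2}\log^4(1/\eps))}$.

A candidate \emph{matches} the guess if
\begin{itemize}
\item $|P|=|P^*|$, and $(\hat p_i(c))_{i\in P}$ has signature $\sigma_c$ at
every checkpoint $c$;
\item $\nu_c\le\nu(c)\le\nu_c+\theta$ at every checkpoint, and
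$\nu(s)\ge K-k$ at every dense level.
\end{itemize}
Consider the correct guess. Then $(P^*,x^*)$ matches. Every matching
candidate satisfies, at every checkpoint,
\begin{equation}\label{match}
|\mu(c)-\mu^*(c)|\le2\eps^3,\qquad|\E Z(c)-\mu^*(c)|\le2\eps^3,\qquad
d_{TV}(Z(c),Z^*(c))\le2\theta .
\end{equation}

For a level $s$ in a block with last level $b$, let $\sigma_{b,i}$ be
$\sigma_b$ minus the signature of $\{\hat p_i(b)\}$. Put
$\tilde Z=Y(\sigma_b)+\Poi(\nu_b)$ and
$\tilde Z_i=Y(\sigma_{b,i})+\Poi(\nu_b)$, and define
\[
\Lambda_s(P,x)=\E h_s(\tilde Z)+(\nu(s)-\nu(b))\,\E\Delta h_s(\tilde Z)
+\sum_{i\in P}(\hat p_i(s)-\hat p_i(b))\,\E\Delta h_s(\tilde Z_i).
\]
The three kinds of expectation here depend only on the guess and the input.
So $\Lambda_s$ is an explicit affine function of $x$ and the indicator
vector of $P$. It suffices to compute the expectations to within $\theta$.

\begin{lemma}\label{window}
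For the correct guess, every matching candidate and every level $s$ in the
window satisfy $|\E h_s(N(s))-\Lambda_s(P,x)|=O(\eps)\,g(\mu^*(s))$.
\end{lemma}
\begin{proof}
Let $[b',b]$ be the block of $s$. By \eqref{match} at $b'$ and $b$ and by
monotonicity, $\mu^*(s)/2\le\mu(s)\le2\mu^*(s)$. Since
$g(\mu^*(s))\ge\eps$, additive errors $O(\eps^2)$ are allowed.

First we pass from $N(s)$ to $Z(s)$. Replace the light summands by Poisson
variables. If $s\ge s_0$, each has mean at most $\eps^3$, and
$\mu^*(s)\le\eps^{-2}g(\mu^*(s))$. By Lemma~\ref{counts}(d) the change is
at most $\eps^3\mu(s)\le2\eps g(\mu^*(s))$. If $s<s_0$, then
$\mu(s)\ge\eps^{-2}/2$. By Lemma~\ref{counts}(a) the expectation is
$(1-O(\eps))g(\mu(s))$ both before and after the replacement. Rounding the
heavy probabilities costs at most another $k\theta=\eps^3$.

Next apply Lemma~\ref{linear} with $Z^0=Z(b)$, $Z=Z(s)$ and $Z^1=Z(b')$. By
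\eqref{match} and the choice of blocks,
\begin{align*}
\E Z(b')-\E Z(b)&\le\sqrt\eps\,\mu^*(s)+4\eps^3=O(\sqrt\eps)\,\mu^*(s),\\
\E\Psi(Z(b))-\E\Psi(Z(b'))&\le\sqrt\eps\,\psi(s)+O(\theta)
=O(\sqrt\eps)\,\psi(s).
\end{align*}
By \eqref{psi}, the product is $O(\eps)g(\mu^*(s))$.

Finally compare the affine expression of Lemma~\ref{linear} with
$\Lambda_s$. The Bernoulli parts of $Z(b)$ and $\tilde Z$ lie in $[0,k]$ and
have equal signatures, and the Poisson means differ by at most $\theta$. The
same holds for $Z(b)_{-i}$ and $\tilde Z_i$ when $i\in P$. So the constant
terms differ by $O(k\theta)$, and corresponding slopes differ by
$O(\theta)$. The slopes multiply nonnegative numbers whose sum is at most
$\mu(s)\le2K$. The total difference is $O(K\theta)=O(\eps^2)$.
\end{proof}

\noindent{\bf The Relaxation and the Rounding:}
For each guess define
\[
\Phi(P,x)=(1-\eps)\sum_{s\text{ dense}}w_s\,g(\nu(s))
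+\sum_{s\text{ in window}}w_s\,\Lambda_s(P,x)
+(1-\eps)\sum_{s\text{ sparse}}w_s\,h_s(1)\mu(s).
\]

\begin{proof}[Proof of Lemma~\ref{core}]
For each guess we maximize $\Phi(P,x)-\lambda(P)-\sum_i\lambda_ix_i$ over
the matching candidates, if there are any. Both the objective and the
constraints separate into a part in $P$ and a part in $x$. The part in $P$
is additive. We solve it by dynamic programming over the heavy networks,
keeping the best set for each size and each tuple of signatures at the
checkpoints. There are $2^{O(\eps^{-1/2}\log^4(1/\eps))}$ such states. The
part in $x$ is a linear program, because $g$ is concave and piecewise
linear.

The function $F(P,x)-\lambda(P)-\sum_i\lambda_ix_i$ is affine in each $x_i$
and can be computed exactly by convolution. So we can set the $x_i$ to $0$
or $1$, one at a time, without decreasing it. Among the sets obtained from
all guesses, we return one that maximizes $F(S)-\lambda(S)$.

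It remains to show, for the correct guess, that
\[
F(P,x)\ge\Phi(P,x)-O(\eps)W^*\ \text{ for all matching }(P,x),
\qquad\Phi(P^*,x^*)\ge F(S^*)-O(\eps)W^* .
\]
We check both inequalities level by level. Lemma~\ref{window} covers the
window. The discarded levels contribute a nonnegative amount to $F(P,x)$,
and at most $\eps W^*$ to $F(S^*)$.

At a dense level a matching candidate has $\mu(s)\ge\nu(s)\ge K-k$, so
$\E h_s(N(s))\ge(1-\eps)g(\nu(s))$ by Lemma~\ref{counts}(a). Also
$\nu^*(s)\ge\mu^*(s)-k\ge(1-\eps)\mu^*(s)$. Hence
$g(\nu^*(s))\ge(1-\eps)g(\mu^*(s))$, while $\E h_s(N^*(s))\le g(\mu^*(s))$.

At a sparse level a matching candidate has $\mu(s)\le2\eps$, by
\eqref{match} at the first sparse level. Lemma~\ref{counts}(b) gives
$\E h_s(N(s))\ge(1-\eps)h_s(1)\mu(s)$. It also gives
$\E h_s(N^*(s))\le(h_s(1)+\eps)\mu^*(s)$, and here $\mu^*(s)=g(\mu^*(s))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
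Let $v_1$ be the smallest positive bid value, take all levels up to $L$,
and let every $h_s$ be $g$. By \eqref{layers}, $F$ is the total value when
bids are rounded down to level values. So $F\le f_j\le(1+\eps)F$.
Lemma~\ref{counts}(c) gives $W\le17F$. Hence Lemma~\ref{core} is an
$O(\eps)$-oracle. Rescale $\eps$ and apply Theorem~\ref{meta}.
\end{proof}

\begin{corollary}\label{cardinality}
For any discounts and any $n_0$, the maximum expected total value of a set
of at most $n_0$ bidders can be approximated within $1-\eps$ in
deterministic time $2^{\tilde O(1/\sqrt\eps)}\poly$.
\end{corollary}
\begin{proof}
Take $\lambda=0$ and add $\sum_ix_i\le n_0-|P^*|$ to the linear program. We
round by the pipage method \cite{AS}. As $g$ is concave, the mixed second
derivatives of $F(P,x)$ are nonpositive. So $F(P,x)$ is convex when mass is
moved between two coordinates. Such moves leave at most one coordinate
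fractional without decreasing $F$, and we round that coordinate up.
\end{proof}

\section{Generalized Second Price with Reserve (GSP-Reserve)}\label{gsp}

Here $W$ can be far larger than the revenue, since a lone high bid is not
collected. The freedom to choose the reserve limits this effect. Tail
bounds of this kind are used for a single item in \cite{JLX}.

\begin{lemma}\label{gsporacle}
GSP-Reserve has an $\eps$-oracle running in time
$2^{\tilde O(1/\sqrt\eps)}\poly$.
\end{lemma}
\begin{proof}
Round the bids down to level values as before. For a fixed set and reserve,
this can only lower the revenue. Let $a^*$ call the set $S^*$. Let $Q$ be
the largest revenue from the rounded bids of $S^*$ when the reserve is a
level value. Rounding down the reserve of $a^*$ shows that
$Q\ge f_j(a^*)/(1+\eps)$.

Guess the reserve that attains $Q$, and renumber the levels to start from
it, so that it equals $v_1=w_1$. By \eqref{layers}, the rounded revenue is
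$F$, with $h_1=g$ and $h_s=g^-$ for $s>1$. The reserve $v_s$ would earn at
least $v_s\,\E g(N^*(s))$ from $S^*$. So Lemma~\ref{counts}(c) gives
\begin{equation}\label{tail}
g(\mu^*(s))\le17Q/v_s\qquad\text{for all }s .
\end{equation}

The levels $s>1$ with $\mu^*(s)<\eps$ form a final segment. By
Lemma~\ref{counts}(b) and \eqref{tail}, they contribute at most
\[
\int_0^\infty\min\{\eps,17Q/v\}^2\,dv=34\,\eps Q
\]
to $F(S^*)$. Guess this segment and delete it. Afterwards $F$ still
underestimates the revenue of every set, and $F(S^*)\ge(1-34\eps)Q$.

We now bound $W(S^*)$. Level $1$ and the levels with $\mu^*(s)\ge16$
contribute at most $17Q$, by Lemma~\ref{counts}(c) and (a). Every other
remaining level has $\eps\le\mu^*(s)<16$, so $v_s\le17Q/\eps$ by
\eqref{tail}. These levels contribute at most
\[
\int_0^{17Q/\eps}\min\{16,17Q/v\}\,dv=O(Q\log(1/\eps)).
\]
Run Lemma~\ref{core} for each of the $O(T^2)$ guesses, and return the
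action with the largest $f_j(a)-\lambda(a)$. This is an
$O(\eps\log(1/\eps))$-oracle, and rescaling $\eps$ finishes the proof.
\end{proof}

\section{The Posted Price Revenue Problem}\label{posted}

A network may now be heavy at one price and light at another, so the
optimization in Lemma~\ref{core} no longer separates. We enumerate the
heavy part instead, and use the Poisson relaxation of \cite{GXZ} for the
rest.

\begin{lemma}\label{postedoracle}
Posted prices have an $\eps$-oracle running in time
$(n|U_B|)^{O(\eps^{-5})}\poly$.
\end{lemma}
\begin{proof}
Use the levels from the proof of Theorem~\ref{main}. For an \emph{offer}
$(i,\pi)$, let $p_{i\pi}(s)$ be the probability that its effective bid is at
least $v_s$. Fix $a^*$, and define $F$, $W^*$, $\mu^*$, $s_0$ and heaviness
as in Section~\ref{value}, with offers in place of networks. As before,
$F\le f_j\le(1+\eps)F$ and $W^*\le17F(a^*)$.

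Guess $s_0$ and the set $P$ of at most $k=\eps^{-5}$ heavy offers in $a^*$.
Let $N_P(s)$ be their count at level $s$. For the light offers to the other
networks take variables $x_{i\pi}\ge0$ with $\sum_\pi x_{i\pi}\le1$, and
put $\nu(s)=\sum_{i,\pi}x_{i\pi}p_{i\pi}(s)$. Maximize
\[
\sum_sw_s\,\E g\bigl(N_P(s)+\Poi(\nu(s))\bigr)-\lambda(P)
-\sum_{i,\pi}\lambda_ix_{i\pi}.
\]
The second derivative of each expectation in $\nu(s)$ is an average of
second differences of $g$, so the program is concave. It can be solved to
additive accuracy $2^{-\poly}$ in time $\poly$ \cite{GLS}. This suffices,
since a nonzero $f_j(a^*)$ is at least $2^{-\poly}$, and the empty action
covers the case $f_j(a^*)=0$.

At the point given by $a^*$, the objective is at least
$F(a^*)-\lambda(a^*)-2\eps W^*$. This follows from Lemma~\ref{counts}(d)
for $s\ge s_0$ and from Lemma~\ref{counts}(a) for $s<s_0$.

Conversely, given $x$, make offer $(i,\pi)$ with probability $x_{i\pi}$,
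independently across networks. Each network contributes one Bernoulli
variable at each level. By Lemma~\ref{counts}(d), the expectation of
$F-\lambda$ is at least the objective at $x$. Fixing the networks one at a
time gives an action that does at least as well. The best action over all
guesses gives an $O(\eps)$-oracle.
\end{proof}

Theorem~\ref{revenue} follows from Lemmas~\ref{gsporacle}
and~\ref{postedoracle} and Theorem~\ref{meta}.

\section{Lower Bounds: Impressions and Running Time}\label{lower}

\noindent{\bf The Number of Impressions:}
We give each network its own multiple-choice secretary problem. Lower
bounds of this order for that problem appear in \cite{Kleinberg,AG}, where
the benchmark sees the whole sequence. Our benchmark is an online policy
that knows $\mathcal D$, so we give the argument.

\begin{proof}[Proof of Theorem~\ref{samples}]
Let $B=\rho m$ and $\eta=A/\sqrt B$, where $A$ is a large constant and
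$B_0=16A^2$. Thus $\eta\le1/4$. Choose independent uniform signs $\zeta_i$.
Network $i$ bids $2$ on a \emph{high} impression of probability
$\rho(1+2\zeta_i\eta)$, and $1$ on a \emph{low} impression of probability
$\rho\eta$. These $2n$ impressions are distinct, and all other bids are
zero. The remaining probability, at least $1/2$, goes to an impression of
no value. Then $L=2$ and $n\rho\le\opt\le2n\rho$, so $\kappa/m=1/B$.

Fix $i$, and let $X$ and $Y$ count its high and low impressions. A
\emph{mistake} is to call $i$ on its low impression when $\zeta_i=1$, or
not to do so when $\zeta_i=-1$. Let $H=2B$ in the first case and $H=2X+Y$
in the second. Every admissible policy earns from $i$ at most $H$ minus the
number of mistakes.

A policy that knows the signs can call $i$, while its budget lasts, on its
high impressions, and also on its low ones if $\zeta_i=-1$. It falls short
of $H$ by at most $2(B-X)_+$ or $2(X+Y-B)_+$, respectively. The relevant
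binomial has mean at least $A\sqrt B$ away from $B$, on the favorable side,
and fourth central moment $O(B^2)$. Since $(x-y)_+\le x^4/y^3$ for $y>0$,
the expected shortfall is $O(\sqrt B/A^3)$.

Now take a policy that does not know the signs, and fix all signs except
$\zeta_i$. The two possible laws of an impression have $\chi^2$ divergence
at most $(4\rho\eta)^2(2/\rho+2)\le40A^2/m$. So if $t-1\le m/(80A^2)$, the
two laws of the history before step $t$ have Kullback--Leibler divergence
at most $1/2$. By Pinsker's inequality their total variation distance is at
most $1/2$. Hence step $t$ is a mistake with probability at least
$\rho\eta/4$, and the expected number of mistakes is at least
$\sqrt B/(320A)$.

For large $A$ this exceeds twice the shortfall above. Summing over $i$, for
some choice of signs the uninformed policy earns at least $n\sqrt B/(640A)$
less than the informed one. The latter earns at most $2nB$, which proves the
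theorem.
\end{proof}

\noindent{\bf The Running Time:}
We encode 3SAT as an exact cover problem with a gap, and write the sets
into the logarithms of the bid distribution functions.

\begin{proof}[Proof of Theorem~\ref{time}]
Split the clauses into $k$ groups of size at most $\lceil r/k\rceil$. An
\emph{item} is a group together with an assignment to its variables that
satisfies it. We may assume that every group has an item, so the number $n$
of items satisfies $k\le n\le k8^{\lceil r/k\rceil}$. A set of items is
\emph{good} if it has exactly one item from each group and these agree on
shared variables. Good sets are easy to recognize, and one exists exactly
when the formula is satisfiable.

\emph{The sets.} Take an explicit binary code of constant rate and constant
relative distance \cite{Justesen}, and append to each codeword its
complement. This gives an even length $l=\Theta(r)$, a constant
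$0<c_0\le1/2$, and sets $C(\alpha)\subseteq[l]$ of size $l/2$ for
$\alpha\in\{0,1\}^{3r}$, with $|C(\alpha')\setminus C(\alpha)|\ge c_0l$
whenever $\alpha\ne\alpha'$.

Let $d=lk(k+1)/2$. Divide $[d]$ into segments of length $l$, one for each
group and one for each pair of groups. The set $E_i$ of an item $i$ in
group $\gamma$ contains the whole segment of $\gamma$. For
$\gamma'\ne\gamma$, let $\alpha$ be the item's assignment to the variables
shared with $\gamma'$, padded with zeros. In the segment of
$\{\gamma,\gamma'\}$, the set $E_i$ contains $C(\alpha)$ if
$\gamma<\gamma'$, and its complement otherwise. It contains nothing else.

Each $E_i$ has size $d/k$, and the $E_i$ of a good set partition $[d]$. Any
other set of at most $k$ items misses a group or has a disagreement, and so
leaves at least $c_0l$ points uncovered.

\emph{The bids.} Define $\xi$ by $e^{-\xi}=1-1/(kd)$, so that
$1/(kd)\le\xi\le1$. For $s\in[d]$ put
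\[
a_i(s)=d-s+\mathbf 1[s\in E_i],\qquad A(s)=k(d-s)+1,\qquad
w_s=e^{\xi A(s)}\in(1,4].
\]
Let $v_s=w_1+\dots+w_s$. Item $i$ bids a value $V_i\in\{0,v_1,\dots,v_d\}$
with $\Pr[V_i\ge v_s]=1-e^{-\xi a_i(s)}$. This is a distribution, because
$a_i$ is nonnegative and nonincreasing. All values and probabilities are
rationals of polynomial length.

For a set $S$ of items let $y_S(s)=\sum_{i\in S}a_i(s)-A(s)$. Then
$\sum_sy_S(s)=(|S|-k)J$, where $J=\binom d2+d/k$. Put
$\varphi(x)=e^{-x}-1+x\ge0$ and $f_0=\sum_s(w_s-1)\le3d$. The expected
highest bid of $S$ is
\[
f(S)=\sum_s\bigl(w_s-e^{-\xi y_S(s)}\bigr)
=f_0+\xi J(|S|-k)-\sum_s\varphi(\xi y_S(s)).
\]
If $S$ is good, then $y_S=0$ and $f(S)=f_0$. Otherwise $y_S$ is nonzero at
$c_0l$ points or more: at the uncovered points if $|S|\le k$, and at all
$s\le d-2$ if $|S|>k$. For a nonzero integer $y$ we have
$\varphi(\xi y)\ge\xi^2/3$. So, with $\Gamma=c_0l/(3k^2d^2)$,
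\begin{equation}\label{gap}
f(S)\le f_0+\xi J(|S|-k)-\Gamma\cdot\mathbf 1[S\text{ is not good}].
\end{equation}

\emph{The call out instance.} Index the items, $n$ networks and $n$ equally
likely impressions by $\mathbb Z_n$. On impression $j$, network $i$ bids
like item $i+j$. Set
\[
\rho_i=k/n,\qquad\eps=\Gamma/(12d)=\Theta(k^{-8}r^{-2}),\qquad
m=\lceil(28/\eps)^2n\rceil .
\]
Note that $\kappa\le n$. Run the assumed policy, and accept if at some step
it calls a good set of items. This takes the stated time and never accepts
an unsatisfiable formula.

Suppose that a good set exists. Calling it on every impression uses each
network with probability $k/n$, so $\opt\ge f_0$. By Theorem~\ref{main}
with accuracy $\eps/2$, some admissible policy has performance at least
$(1-\eps)f_0$. The assumed policy therefore has performance at least
$(1-2\eps)f_0\ge f_0-\Gamma/2$. The set $S$ that it calls at a uniformly
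random step has $\E|S|\le k$, by the call out constraints. By \eqref{gap},
$S$ is good with probability at least $1/2$.
\end{proof}

\section{Conclusion \& Future Work}

For total value, a $(1-\eps)$-approximate call out policy needs
$\Theta(\kappa/\eps^2)$ impressions in the worst case. Under the randomized
Exponential Time Hypothesis, the exponent $1/\sqrt\eps$ in its running time
is optimal up to logarithmic factors. We leave open whether those factors
can be removed, and whether posted prices admit the same running time. Our
policy solves a linear program for each impression and is not meant for use
at auction speed. It would be useful to reach the same guarantee with a
rule as light as the threshold test of \cite{CEGMM}.

\end{document}
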